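\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue!40!black,citecolor=blue!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\Had}{\mathsf{Had}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{A Simple Positive Rate Binary Interactive Error Correcting Code\\
Resilient to $\frac35-\epsilon$ Adversarial Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy
\maketitle

\begin{abstract}
In an \emph{interactive error correcting code} ($\iECC$), the receiver of a message may talk back to the sender, and an adversary may erase bits in both directions. Gupta and Zhang~\cite{GZ22} proved that a binary $\iECC$ of positive rate can withstand erasure of a $\frac6{11}-\epsilon$ fraction of the communication, which is more than any one-way code can. We give a short, self-contained proof of their theorem. Our protocol repeats a single three-step exchange built from the Hadamard code, and its analysis is one count of erased bits. It withstands $\frac35-\epsilon$ erasures with $O_\epsilon(n)$ bits of communication, so it also answers the question left open in~\cite{GZ22}.
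\end{abstract}
\thispagestyle{empty}
\newpage
\pagenumbering{roman}
\tableofcontents
\newpage
\pagenumbering{arabic}

\section{Introduction}

Suppose that Alice must get an $n$-bit message to Bob across a binary channel on which an adversary erases bits. If only Alice speaks, this is the classical problem of designing an \emph{error correcting code}~\cite{Sha48,Ham50}, and the tolerable fraction of erasures cannot exceed $\frac12$ as $n$ grows. The reason is that some two codewords differ in at most about half of their positions, and the adversary can erase exactly those.

Gupta, Kalai and Zhang~\cite{GKZ22} discovered that this barrier falls if Bob may reply, even though his bits can also be erased and count towards the total length. They called such a protocol an \emph{interactive error correcting code} ($\iECC$). They built one that withstands $\frac35-\epsilon$ erasures using $O_\epsilon(n^2)$ bits, and showed that no $\iECC$ can do better than $\frac23$. Gupta and Zhang~\cite{GZ22,GZ23} then brought the communication down to $O_\epsilon(n)$, at the lower resilience $\frac6{11}-\epsilon$.

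Both protocols are delicate. The parties pass through several phases and use acknowledgements to keep a counter or a partial index synchronized, while Bob follows two possible versions of Alice that may drift apart. It is natural to ask: {\em Is any of this bookkeeping needed?} We show that it is not, and that removing it improves the result.

\subsection{Our Results}

We prove the following theorem.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a deterministic $\iECC$ over the binary erasure channel that is resilient to a $\frac35-\epsilon$ fraction of erasures. On inputs of length $n$ it communicates $O_\epsilon(n)$ bits, and both parties run in time $\poly_\epsilon(n)$.
\end{theorem}

As $\frac35>\frac6{11}$, this contains the main theorem of~\cite{GZ22}. It also contains the $\frac35-\epsilon$ theorem of~\cite{GKZ22}. The existence of an $\iECC$ with both this resilience and positive rate was posed as an open problem in~\cite{GZ22}, where length $O(n\log n)$ was noted to be achievable. Our proof uses nothing beyond linear algebra and polynomial interpolation. It does not narrow the gap between $\frac35$ and $\frac23$.

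\subsection{Overview of Ideas}

We first recall how the existing positive rate protocol works, and then explain what replaces it.

\paragraph{Summary of the Protocol of~\cite{GZ22}.}
Bob begins by list decoding Alice's messages until two candidate inputs remain. He picks a coordinate where they differ and sends its index one bit at a time, waiting after each bit for Alice to acknowledge it. Finally, Alice repeats her value at that coordinate until the protocol ends. Separate rules cover the event that only one of the two candidates appears to have acknowledged. Most of the effort goes into delivering the index, since Alice cannot use it until she has all of it.

\paragraph{Feedback That Is Useful in Pieces.}
Suppose for now that Alice's input is a short vector $a$ over $\bbF_2$, and that she sends the inner product $\ip{a}{v}$ for every vector $v$. Bob has two candidates $y_0,y_1$ and would like to rule out one of them. To stop him, the adversary must erase the half of the positions $v$ where $\ip{y_0}{v}\ne\ip{y_1}{v}$. The remaining positions are wasted on this pair.

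So Bob tells Alice which positions would be wasted, by sending $\ip{y_0+y_1}{v}$ for every $v$. She does not try to decode this message. Wherever she can deduce that a position would be wasted, she replaces it by a fresh encoding of $a$, half of which the adversary must now erase as well. Everywhere else she sends what she would have sent anyway. Erasing feedback can therefore cost her an opportunity, but it cannot make her spoil a position that Bob is relying on. For this reason no acknowledgements are needed. With the lengths chosen correctly, each bit of feedback that the adversary spares forces one more erasure in Alice's reply.

\paragraph{Obtaining Positive Rate.}
Bob discards a candidate only when it is impossible. Hence a heavy attack can leave him undecided about $a$, but can never mislead him. Alice may then encode her long input with an ordinary erasure code over a constant size alphabet and send each symbol in this way, with Bob treating undecided symbols as erased. The earlier protocols do not fit this scheme as they stand, because they end with a guess that a heavy attack can make wrong.

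\paragraph{Ideas Taken from Earlier Work.}
From~\cite{GKZ22} we take the focus on a pair of candidates, the $4:1$ ratio between Alice's and Bob's messages, and the plan of showing that every lightly attacked chunk makes progress. An outer code of distance close to $1$ is used in~\cite{GZ22} to shorten Alice's messages, and concatenation is due to Forney~\cite{For66}. Efremenko, Kol, Saxena and Zhang~\cite{EKSZ22} beat $\frac14$ for bit flips by using feedback to make particular pairs of Alice's codewords farther apart than the minimum distance; our chunk has the same aim. Alice's rule was suggested by local algorithms for large cuts~\cite{She92,HRSS17}, in which a vertex changes or resamples its side when it agrees with too many neighbors.

\section{Preliminaries and Definitions}

This section collects two standard facts about codes, with proofs, and fixes the model.

\paragraph{Notation.}
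\begin{itemize}
    \item We write $[m]=\{1,\dots,m\}$, and $b^q$ for the bit $b$ repeated $q$ times.
    \item For $u,v\in\bbF_2^r$, we write $\ip{u}{v}=\sum_i u_iv_i\in\bbF_2$. The span of the empty set is $\{0\}$.
    \item An erased bit is received as $\bot$. A received word is \emph{consistent} with a binary word of the same length if the two agree at every position that was not erased.
\end{itemize}

\subsection{Classical Error Correcting Codes}

Let $V=\bbF_2^r$ and $q=2^r$. The \emph{Hadamard encoding} of $a\in V$ is $\Had(a)=(\ip{a}{u})_{u\in V}\in\{0,1\}^q$.

\begin{lemma}\label{lem:had}
Let $a\in V$ be nonzero. The map $v\mapsto\ip{a}{v}$ vanishes on exactly half of $V$, and on at least half of every subspace of $V$. The word $\Had(a)$ differs in exactly $q/2$ positions from $0^q$, from $1^q$, and from $\Had(c)$ for every $c\ne a$.
\end{lemma}

\begin{proof}
The kernel of a linear map to $\bbF_2$ has index $2$ if the map is nonzero, and index $1$ otherwise. This gives the first assertion. The second follows from it, since $\Had(a)+\Had(c)=\Had(a+c)$.
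\end{proof}

We also need a positive rate code over a fixed alphabet that survives the erasure of almost all its symbols. The textbook concatenation of a Reed--Solomon code with a greedily chosen code will do.

\begin{lemma}\label{lem:outer}
Fix $\delta$ such that $1/\delta\ge2$ is an integer, and fix an alphabet $\Sigma$ with $|\Sigma|\ge 6/\delta$. For every $n$ there is a map $\ECC:\{0,1\}^n\to\Sigma^m$ with $m=O_\delta(n)$ such that $x$ can be recovered from the symbols of $\ECC(x)$ at any $2\delta m$ known positions. Encoding and recovery take time polynomial in $n$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil\log_2(n/\delta)\rceil$, $k=\lceil n/\ell\rceil$, $L=\ell/\delta$ and $N=k/\delta$, so that $N\le 2^\ell$.

A given word of $\Sigma^L$ agrees in at least $\ell$ positions with at most
\[
    \binom{L}{\ell}|\Sigma|^{L-\ell}\le\Big(\frac{e}{\delta|\Sigma|}\Big)^{\ell}|\Sigma|^L\le 2^{-\ell}|\Sigma|^L
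\]
words. We can therefore greedily choose $2^\ell$ words of $\Sigma^L$, no two of which agree in $\ell$ or more positions, and use them to represent the elements of $\bbF_{2^\ell}$. Since $L=O_\delta(\log n)$, this search takes polynomial time.\footnote{This search is the only place where the degree of the polynomial depends on $\delta$. To make the degree an absolute constant, represent the field elements using the lemma itself, with message length $\ell$. That takes time $\ell^{O_\delta(1)}=O_\delta(n)$ and changes $2\delta m$ to $3\delta m$, which our choice of $\delta$ in Section~\ref{sec:protocol} also allows.}

To encode $x$, read it as a polynomial of degree less than $k$ over $\bbF_{2^\ell}$, evaluate it at $N$ distinct points, and write each value as a block in $\Sigma^L$. The length is $m=NL\le(n+\ell)/\delta^2$. If $2\delta m$ symbols are known, then at least $\delta N=k$ blocks have at least $\delta L=\ell$ known symbols, for otherwise fewer than $\delta N\cdot L+N\cdot\delta L=2\delta m$ symbols would be known. Each such block determines its value, and $k$ values determine $x$ by interpolation.
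\end{proof}

\subsection{Interactive Error Correcting Codes}

We work in the model of~\cite{GKZ22,GZ22}.

\begin{definition}[Interactive Error Correcting Code]
An $\iECC$ specifies, for each $n$, a protocol in which Alice holds $x\in\{0,1\}^n$, the parties exchange bits, and Bob outputs a string in $\{0,1\}^n$. The number of bits exchanged and the sender of each bit depend only on $n$. The $\iECC$ is \emph{resilient to an $\alpha$ fraction of erasures} if, for all large enough $n$ and all $x$, Bob outputs $x$ in every execution in which at most an $\alpha$ fraction of the exchanged bits are erased, counting both directions together.
\end{definition}

A party is not told which of its own bits were erased.

\section{$3/5$ Protocol}\label{sec:protocol}

\subsection{Overview}

Fix $0<\epsilon<\frac35$ and let $\delta=1/\lceil3/\epsilon\rceil$. Let $q=2^r$ be the least power of two greater than $6/\delta$, and put
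\[
    V=\bbF_2^r,\qquad \Sigma=V\setminus\{0\},\qquad T=q/\delta.
\]
None of these depend on $n$. Let $\ECC:\{0,1\}^n\to\Sigma^m$ be the code of Lemma~\ref{lem:outer}.

The parties spend $T$ \emph{chunks} on each symbol $a$ of $\ECC(x)$. In a chunk, Bob sends $q^2/4$ bits and Alice answers with a $q\times q$ binary matrix. For $a\in\Sigma$ and $Z\subseteq V$, let $M(a,Z)$ be the matrix whose row indexed by $v\in V$ is
\[
    M(a,Z)_v=\begin{cases}\Had(a)&\text{if }v\in Z,\\[2pt] \ip{a}{v}^{\,q}&\text{if }v\notin Z.\end{cases}
\]
The set $Z$ will consist of the rows that Alice knows would be wasted. Bob keeps a set $S$ of candidates for $a$, and Alice remembers nothing from one chunk to the next. We will show that until $a$ is the only candidate, each chunk either shrinks $S$ or has at least $\frac35$ of its bits erased.

\subsection{Protocol}

\begin{tcolorbox}[breakable,enhanced,colback=black!4]
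\begin{center}
{\bf \underline{Protocol 1: An $\iECC$ Resilient to $\frac35-\epsilon$ Erasures}}
\end{center}

For each $j\in[m]$, let $a$ be the $j$th symbol of $\ECC(x)$. Bob sets $S\gets\Sigma$, and the parties repeat the following chunk $T$ times.

\begin{enumerate}
    \item {\bf Bob} picks $y_0,y_1\in S$, distinct if $|S|\ge2$. Let
    \[
        K=\{v\in V:\ip{y_0+y_1}{v}=0\}.
    \]
    For each $v\in V$, he sends $q/4$ copies of the bit $\ip{y_0+y_1}{v}$.

    \item {\bf Alice} lets $H$ be the set of $v$ for which at least one copy arrived. By linearity she knows $\ip{y_0+y_1}{v}$ for every $v\in\spn(H)$, so she can compute
    \[
        Z=K\cap\spn(H).
    \]
    She sends $M(a,Z)$.

    \item {\bf Bob} keeps a candidate $c\in S$ if the matrix he received is consistent with $M(c,Z')$ for some $Z'\subseteq K$. He deletes the other candidates.
\end{enumerate}

If $|S|=1$ after the $T$ chunks, Bob calls position $j$ \emph{resolved} and takes the element of $S$ as its symbol.

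\medskip
At the end, if at least $2\delta m$ positions are resolved, Bob decodes $\ECC$ from them and outputs the result. Otherwise he outputs $0^n$.
\end{tcolorbox}

\subsection{Analysis}

\begin{claim}\label{claim:safe}
Alice's symbol $a$ is never deleted from $S$.
\end{claim}

\begin{proof}
The matrix Bob receives is consistent with $M(a,Z)$, and $Z\subseteq K$.
\end{proof}

\begin{claim}\label{claim:cost}
If a chunk begins with $|S|\ge2$ and no candidate is deleted in it, then at least $\frac34q^2$ of its $\frac54q^2$ bits are erased.
\end{claim}

\begin{proof}
Both $y_0$ and $y_1$ are kept, so the received matrix is consistent with $M(y_0,Z_0)$ and with $M(y_1,Z_1)$ for some $Z_0,Z_1\subseteq K$. It is also consistent with $M(a,Z)$. Hence every entry at which two of these three matrices differ is erased. We count erasures in three disjoint places.

\begin{itemize}
    \item \emph{Rows $v\notin K$.} In such a row, $M(y_0,Z_0)$ and $M(y_1,Z_1)$ are constant, with the different values $\ip{y_0}{v}$ and $\ip{y_1}{v}$. So all $q$ entries are erased. Since $y_0+y_1\ne0$, Lemma~\ref{lem:had} shows that there are $q/2$ such rows.

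    \item \emph{Rows $v\in Z$.} Choose $b\in\{0,1\}$ with $y_b\ne a$. In such a row, $M(a,Z)$ is $\Had(a)$, while $M(y_b,Z_b)$ is $\Had(y_b)$ or a constant. By Lemma~\ref{lem:had}, at least $q/2$ entries are erased. By the same lemma, the number of such rows is $|Z|\ge|\spn(H)|/2\ge|H|/2$.

    \item \emph{Bob's message.} For each of the $q-|H|$ vectors $v\notin H$, all $q/4$ copies are erased.
\end{itemize}
The total is at least
\[
    \frac q2\cdot q+\frac{|H|}{2}\cdot\frac q2+(q-|H|)\cdot\frac q4=\frac34q^2.\qedhere
\]
\end{proof}

The two claims give Theorem~\ref{thm:main}, in the following form.

\begin{theorem}
Protocol 1 is resilient to a $\frac35-\epsilon$ fraction of erasures, communicates $O_\epsilon(n)$ bits, and runs in time $\poly_\epsilon(n)$.
\end{theorem}

\begin{proof}
There are $mT=O_\epsilon(n)$ chunks, each with a fixed speaking order. Each takes $\frac54q^2=O_\epsilon(1)$ bits and $O_\epsilon(1)$ time. The only other computation is encoding and decoding $\ECC$, which takes time $\poly_\epsilon(n)$ by Lemma~\ref{lem:outer}.

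By Claim~\ref{claim:safe}, Bob has the correct symbol at every resolved position. So if he fails to output $x$, then more than $(1-2\delta)m$ positions are unresolved. At an unresolved position, $|S|\ge2$ holds throughout. Since $S$ starts with fewer than $q=\delta T$ elements, at least $(1-\delta)T$ of the chunks for that position delete nothing. By Claim~\ref{claim:cost}, at least $\frac35$ of each such chunk is erased. All chunks have the same length, so the erased fraction of the whole protocol is more than
\[
    \frac35(1-2\delta)(1-\delta)\ge\frac35-\frac95\delta>\frac35-\epsilon.\qedhere
\]
\end{proof}

\paragraph{Further Properties.}
The constants are polynomial in $1/\epsilon$: we have $q=O(1/\epsilon)$ and $T=O(1/\epsilon^2)$, and $m=O(n/\epsilon^2)$ once $n\ge1/\epsilon$, for a total of $O(n/\epsilon^6)$ bits. The $m$ positions do not interact, so they can be run side by side, and the whole protocol then consists of $2T=O(1/\epsilon^2)$ alternating messages. Finally, Bob may report failure in place of outputting $0^n$ when too few positions are resolved. He then never outputs a wrong message, however many bits are erased.

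\end{document}
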